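# Optimal light storage and frequency conversion in a degenerate double lambda system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The highest efficiency with which a stored light pulse can be released at another frequency is found exactly, for atoms spread over any number of Zeeman sublevels and for both directions of release. The mismatch of Clebsch–Gordan coefficients, which caps the efficiency of the usual scheme at every optical depth, is shown to be removable without optical pumping. Control fields approaching the optimum are constructed. They also fix the shapes, heights and delays of the released pulses.

A weak pulse can be stopped in a medium of $\Lambda$ atoms and restored at a chosen time [1,2]. Raczyński and Zaremba [3] added a second upper level and showed numerically that the stored light can be released at a new frequency or divided into two pulses. Much has since been learned about the efficiency of such processes. Gorshkov *et al.* [4] optimized storage in a single $\Lambda$ system with control fields uniform along the sample. Stationary conversion in a double $\Lambda$ system was analyzed in the backward geometry by Cheng *et al.* [5], and optimized over position-dependent resonant controls in the forward geometry by Stefanatos *et al.* [6]. All these theories assume one populated state.

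Real levels are degenerate. Tsai *et al.* [7] found that the coherence written through one $\Lambda$ system then does not fit the other, and the effect was observed in cesium [8]. The resulting loss does not decrease with the optical depth. The remedy examined in those works is to pump the atoms into one sublevel. One may ask whether this loss belongs to the medium or only to the way it is driven, and what the best efficiency of a degenerate medium is. Both questions are answered below. We derive a bound valid for all control fields, construct fields which approach it, and give a simpler scheme with uniform fields whose efficiency also tends to unity.

Let the sample occupy $0\le z\le1$, in units of its length, with the atoms in an incoherent mixture of $M$ sublevels $|b_j\rangle$. Each sublevel belongs to a family containing an empty metastable state $|c_j\rangle$ and two upper states $|a_j\rangle$, $|d_j\rangle$. The weak signals 1 and 3 couple $|b_j\rangle$ to $|a_j\rangle$ and $|d_j\rangle$, respectively. The controls 2 and 4 couple $|c_j\rangle$ to the same states, with Rabi frequencies $\kappa_j\Omega_2(z,t)$ and $\kappa'_j\Omega_4(z,t)$, where $\kappa_j,\kappa'_j$ are real nonzero angular coefficients. With the controls off, the family $j$ attenuates the resonant signal intensities by $\exp(-2\alpha_j)$ and $\exp(-2\beta_j)$. The depths $\alpha_j,\beta_j>0$ include the population of the sublevel. The system of Ref. [3] has $M=1$.

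Denote the envelopes of the signals 1 and 3 by $E$ and $F$, normalized so that $|E|^2$ and $|F|^2$ are photon fluxes. Denote the coherences $a_jb_j$, $d_jb_j$, $c_jb_j$ by $P_j$, $Q_j$, $S_j$, normalized so that their squared moduli are densities of excitations. To first order in the signals, and with a suitable choice of phases, the Bloch equations are (cf. Refs. [4,7])

$$
\begin{aligned}
\dot P_j&=-\gamma_aP_j+\sqrt{\gamma_a\alpha_j}\,E-\kappa_j\Omega_2S_j,\\
\dot Q_j&=-\gamma_dQ_j-\sqrt{\gamma_d\beta_j}\,F+\kappa'_j\Omega_4S_j,\\
\dot S_j&=\kappa_j\Omega_2^*P_j-\kappa'_j\Omega_4^*Q_j ,
\end{aligned}\tag{1}
$$

where $\gamma_{a,d}$ are the decay rates of the optical coherences. The propagation equations are

$$
\partial_zE=-\sum_j\sqrt{\gamma_a\alpha_j}\,P_j,\qquad
\pm\partial_zF=\sum_j\sqrt{\gamma_d\beta_j}\,Q_j, \tag{2}
$$

with the upper sign for forward and the lower for backward release. The transit time and the depletion of the controls are neglected, and phase matching is assumed.

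Initially there are no excitations. The only incident signal is $E(0,t)$, with $\|E(0,\cdot)\|=1$, where $\|\cdot\|$ is the $L^2$ norm in time. The efficiency is $\eta=\|F_{\rm out}\|^2$, with $F_{\rm out}$ taken at the exit of the field 3. It counts photons. The energy ratio is $\eta\,\omega_3/\omega_1$, which accounts for the amplitude factor $\sqrt{\omega_3/\omega_1}$ met in Ref. [3].

In resonant adiabatic storage $S_j\propto\sqrt{\alpha_j}/\kappa_j$, whereas the dark polariton of the second $\Lambda$ system has $S_j\propto\sqrt{\beta_j}/\kappa'_j$. The efficiency therefore contains the mismatch factor of Ref. [7],

$$
\xi=\frac{\left(\sum_j\sqrt{\alpha_j\beta_j}/\kappa_j\kappa'_j\right)^2}
{\left(\sum_j\alpha_j/\kappa_j^2\right)\left(\sum_j\beta_j/\kappa_j'^2\right)} . \tag{3}
$$

We shall show that for backward release no choice of the pulse and of the controls gives more than $\eta_b$, defined by

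$$
\int_0^{\sqrt{\eta_b}}\frac{dR}{f(R)}=1,\qquad
f(R)=\frac12\sum_j\left[\sqrt{(\alpha_j+\beta_jR^2)(\beta_j+\alpha_jR^2)}-(\alpha_j+\beta_j)R\right]. \tag{4}
$$

If the pairs $(|\kappa_j|,|\kappa'_j|)$ are all different, $\eta_b$ can be approached as closely as desired. It is almost determined by a single number:

$$
\left(\frac{H}{H+1}\right)^2\le\eta_b\le\frac{H}{H+2},\qquad
H=\sum_jh_j,\qquad h_j=\frac{\alpha_j\beta_j}{\alpha_j+\beta_j}. \tag{5}
$$

Thus $1-\eta_b=2/H+O(H^{-2})$, whatever the value of $\xi$. The corresponding exact optimum for forward release is Eq. (16) below.

The bounds follow from a balance of excitations written for each family separately. Equations (1) give

$$
\begin{aligned}
\partial_t\left(|P_j|^2+|Q_j|^2+|S_j|^2\right)={}&-2\gamma_a|P_j|^2-2\gamma_d|Q_j|^2\\
&+2\sqrt{\gamma_a\alpha_j}\,{\rm Re}(E^*P_j)-2\sqrt{\gamma_d\beta_j}\,{\rm Re}(F^*Q_j),
\end{aligned}\tag{6}
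$$

from which the controls have dropped out. Together with Eqs. (2), this shows that the medium is passive: the number of outgoing photons cannot exceed the number of incoming photons plus initial excitations. Put $u(z)=\|E(z,\cdot)\|$, $w(z)=\|F(z,\cdot)\|$ and

$$
x_j=\frac{\sqrt{\gamma_a}}{u}\,{\rm Re}\!\int E^*P_j\,dt,\qquad
y_j=\frac{\sqrt{\gamma_d}}{w}\,{\rm Re}\!\int F^*Q_j\,dt,
$$

each being taken as zero where its denominator vanishes. The functions $u,w$ are absolutely continuous, and by Eqs. (2) they satisfy almost everywhere

$$
\frac{du}{dz}=-\sum_j\sqrt{\alpha_j}\,x_j,\qquad \pm\frac{dw}{dz}=\sum_j\sqrt{\beta_j}\,y_j . \tag{7}
$$

Now integrate Eq. (6) over time. The left side gives a nonnegative number, while the Schwarz inequality gives $x_j^2\le\gamma_a\|P_j\|^2$ and $y_j^2\le\gamma_d\|Q_j\|^2$. Hence

$$
x_j^2+y_j^2\le\sqrt{\alpha_j}\,u\,x_j-\sqrt{\beta_j}\,w\,y_j . \tag{8}
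$$

Inequality (8) survives arbitrary detunings, additional damping, and couplings of $|a_j\rangle,|c_j\rangle,|d_j\rangle$ to further empty levels. It holds even if each family has controls of its own, and it covers direct conversion as well as storage.

Geometrically, (8) is a disc with center $\frac12(\sqrt{\alpha_j}u,-\sqrt{\beta_j}w)$ whose boundary passes through the origin. For any real weights $v_1,v_3$, not both zero, we therefore have

$$
v_3\sqrt{\beta_j}\,y_j-v_1\sqrt{\alpha_j}\,x_j\le
\frac12\left[\sqrt{(\alpha_ju^2+\beta_jw^2)(\alpha_jv_1^2+\beta_jv_3^2)}-\alpha_jv_1u-\beta_jv_3w\right]. \tag{9}
$$

Equality holds at the boundary point

$$
x_j=\frac{\sqrt{\alpha_j}}{2}(u-\lambda_jv_1),\qquad
y_j=\frac{\sqrt{\beta_j}}{2}(\lambda_jv_3-w),\qquad
\lambda_j=\sqrt{\frac{\alpha_ju^2+\beta_jw^2}{\alpha_jv_1^2+\beta_jv_3^2}} . \tag{10}
$$

Suppose that $u>0$, $v_1\ge0$ and $v_3u>v_1w$. Squaring shows that $\lambda_jv_1<u$ and $\lambda_jv_3>w$, so that $0<x_j\le\sqrt{\alpha_j}u/2$ and $y_j>0$. The equality in (8) then reads

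$$
n_j\equiv2x_j(\sqrt{\alpha_j}u-x_j)=2y_j(y_j+\sqrt{\beta_j}w),\qquad n_j\ge2\max(x_j^2,y_j^2)>0 . \tag{11}
$$

The quantity $n_j(z)$ will turn out to be the density of excitations stored in the family $j$.

Take backward release first, and put $l=1-z$, so that $w=0$ at $l=0$. The identity

$$
(\alpha_j+\beta_jR^2)(\beta_j+\alpha_jR^2)=(\alpha_j+\beta_j)^2R^2+\alpha_j\beta_j(1-R^2)^2 \tag{12}
$$

shows that the smooth function $f$ is positive for $0\le R<1$ and vanishes at $R=1$. The solution of $dR/dl=f(R)$, $R(0)=0$, thus stays below 1, and $R(1)^2=\eta_b$. Let $G=w-Ru$. Equations (7) and (9), with $(v_1,v_3)=(R,1)$, give

$$
\frac{dG}{dl}\le\frac12\sum_j\left[\sqrt{(\alpha_ju^2+\beta_jw^2)(\beta_j+\alpha_jR^2)}-\alpha_jRu-\beta_jw\right]-f(R)u .
$$

The right side vanishes at $w=Ru$ and is Lipschitz in $w$, so it does not exceed a constant times $|G|$. Since $G(0)=0$, Gronwall's inequality gives $G\le0$. At $z=0$ this is $\eta\le\eta_b$.

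Conversely, set $w=Ru$, take $x_j,y_j$ from Eq. (10), and solve the first of Eqs. (7), which is now linear, with $u=1$ at $z=0$. The second of Eqs. (7) then holds because (9) is an equality, and (11) holds because $R<1$. We call this solution the optimal backward profile.

To obtain (5), use Eq. (12) to write

$$
f(R)=\frac12\sum_j\frac{\alpha_j\beta_j(1-R^2)^2}{\sqrt{(\alpha_j+\beta_jR^2)(\beta_j+\alpha_jR^2)}+(\alpha_j+\beta_j)R}.
$$

The square root lies between $(\alpha_j+\beta_j)R$ and $(\alpha_j+\beta_j)(1+R^2)/2$. Hence

$$
H(1-R)^2\le f(R)\le H\,\frac{(1-R^2)^2}{4R},
$$

and inserting these two estimates into Eq. (4) gives (5).

For forward release, the geometry of Ref. [3], write $u=\rho\cos\theta$ and $w=\rho\sin\theta$, with $\rho(0)=1$ and $\theta(0)=0$. By (8) the $x_j,y_j$ are bounded by a constant times $\rho$, so $\rho$ never vanishes. For $p\ge0$ choose $v_1=\cos\theta-p\sin\theta$ and $v_3=\sin\theta+p\cos\theta$. Summing (9) over $j$ gives

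$$
\frac{d\ln\rho}{dz}+p\,\frac{d\theta}{dz}\le\Phi(\theta,p)\equiv\frac12\sum_j\left[\sqrt{C_j^2+\alpha_j\beta_jp^2}-C_j\right], \tag{13}
$$

where

$$
C_j=A_j-p(\alpha_j-\beta_j)\sin\theta\cos\theta,\qquad A_j=\alpha_j\cos^2\theta+\beta_j\sin^2\theta .
$$

The function $\Phi$ is strictly convex in $p$, and it vanishes together with $\partial_p\Phi$ at $p=0$. For each $\nu>0$ the equation $\Phi(\theta,p)=\nu$ therefore has one positive root $p_\nu(\theta)$, smooth in both variables. Inserting this root into (13) and integrating over the sample, we find

$$
\eta=\rho(1)^2\sin^2\theta(1)\le\max_{0\le\theta\le\pi/2}\ \sin^2\theta\,\exp\left(2\nu-2\int_0^\theta p_\nu\,d\theta'\right). \tag{14}
$$

The logarithmic derivative of the maximized function is $2(\cot\theta-p_\nu)$. Moreover,

$$
\Phi(\theta,\cot\theta)=\frac12\sum_j\left[\sqrt{\beta_j^2+\alpha_j\beta_j\cot^2\theta}-\beta_j\right]
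$$

decreases strictly from infinity to zero. It equals $\nu$ at exactly one angle $\theta_\nu$. This angle gives the maximum in (14), and $p_\nu\le\cot\theta$ for $\theta\le\theta_\nu$. We now fix $\nu$ by the condition

$$
I(\nu)\equiv\int_0^{\theta_\nu}\frac{d\theta}{\partial_p\Phi(\theta,p_\nu(\theta))}=1 . \tag{15}
$$

A solution exists because $I$ is continuous and has the following limits. As $\nu\to0$, we have $\theta_\nu\to\pi/2$ and $p_\nu\to0$ uniformly, so $I\to\infty$. As $\nu\to\infty$, we have $\theta_\nu\to0$ and eventually $p_\nu\ge1$. Convexity then gives $\partial_p\Phi\ge\min_\theta\Phi(\theta,1)>0$, so $I\to0$. With this $\nu$ the bound becomes

$$
\eta\le\eta_f\equiv\sin^2\theta_\nu\,\exp\left(2\nu-2\int_0^{\theta_\nu}p_\nu\,d\theta\right). \tag{16}
$$

The optimal forward profile is obtained by using the points (10), with $p=p_\nu(\theta)$, in Eqs. (7). Then (13) is an equality. Since these points maximize its left side, which is linear in $p$, we also have $d\theta/dz=\partial_p\Phi$. By Eq. (15), $\theta$ reaches $\theta_\nu$ exactly at $z=1$, and so $w(1)^2=\eta_f$. Along the way $u>0$, $v_1\ge0$ and $v_3u-v_1w=p\rho>0$, so (11) holds again.

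Let all the depths be multiplied by a large factor $D$. Then $I(\nu)$ becomes $I(\nu/D)/D$, and Eq. (15) forces $\nu/D\to0$. Consequently $p$ is uniformly small, $\theta_\nu=\pi/2-O(p)$, and

$$
\Phi=\tfrac14p^2H_\theta\,[1+O(p)],\qquad \partial_p\Phi=\tfrac12pH_\theta\,[1+O(p)],\qquad H_\theta=\sum_j\frac{\alpha_j\beta_j}{A_j}.
$$

Equation (15) gives $\sqrt\nu=[1+O(p)]\int_0^{\pi/2}H_\theta^{-1/2}d\theta$, whence $p=O(1/D)$. Equation (16) then gives

$$
1-\eta_f=2\left(\int_0^{\pi/2}\frac{d\theta}{\sqrt{H_\theta}}\right)^2+O(D^{-2}). \tag{17}
$$

Two known results provide checks. For $M=1$ and $\alpha_1=\beta_1=\alpha$, Eq. (4) gives $\eta_b=[\alpha/(\alpha+2)]^2$, the phase-matched stationary efficiency of Ref. [5]. Equations (15) and (16) give $\eta_f=\cos^2\psi\,\exp[-\alpha(1-\cos\psi)]$ with $\alpha\sin\psi=\pi-2\psi$, the stationary optimum of Ref. [6]. (The optical depth of those papers is $2\alpha$.)

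It remains to realize the optimal profiles with pulses. Assume for the moment that each family has its own Rabi frequencies $\Omega_{2j}$, $\Omega_{4j}$ in place of $\kappa_j\Omega_2$, $\kappa'_j\Omega_4$. As in Ref. [4], we prescribe the signals and solve for the controls. Choose an input shape $e_1(t)$ and an output shape $e_3(t)$, both smooth, normalized and vanishing outside $[0,T]$. The only restriction is that the light should not leave before it has arrived:

$$
N(t)\equiv\int_0^t\left(|e_1|^2-|e_3|^2\right)dt'\ge0 .
$$

This holds in particular when $e_3$ follows $e_1$ after a storage interval. Put $\varepsilon=\max_t(|e_1|^2/\gamma_a+|e_3|^2/\gamma_d)$. With either optimal profile, set

$$
E=ue_1,\qquad F=we_3,\qquad P_j=\frac{x_je_1}{\sqrt{\gamma_a}},\qquad Q_j=\frac{y_je_3}{\sqrt{\gamma_d}} .
$$

Equations (2) are then satisfied. The first two of Eqs. (1) are satisfied by the choice

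$$
\begin{aligned}
\Omega_{2j}&=U_j/S_j,& U_j&=\sqrt{\gamma_a\alpha_j}\,E-\gamma_aP_j-\dot P_j,\\
\Omega_{4j}&=V_j/S_j,& V_j&=\sqrt{\gamma_d\beta_j}\,F+\gamma_dQ_j+\dot Q_j .
\end{aligned}\tag{18}
$$

The third becomes $S_j^*\dot S_j=U_j^*P_j-V_j^*Q_j$. We start it from the small auxiliary value $S_j(z,0)=\sqrt{\varepsilon n_j}$. By (11), its real part integrates to

$$
|S_j|^2=n_j\,[\varepsilon+N(t)]-|P_j|^2-|Q_j|^2\ge\tfrac12\varepsilon n_j>0, \tag{19}
$$

and its imaginary part gives the phase of $S_j$ by a quadrature. The controls (18) are therefore bounded and continuous, and they vanish during the storage interval.

We have obtained an exact solution, but one with initial excitations. Their number is at most $\varepsilon$, because Eqs. (7) and (11) give $\sum_j\int n_j\,dz\le u(0)^2-u(1)^2\le1$. Apply the same controls to the unexcited medium. The difference of the two solutions has no incident light, so by passivity

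$$
\left\|F_{\rm out}-\sqrt{\eta_{b,f}}\;e_3\right\|\le\sqrt\varepsilon . \tag{20}
$$

Stretching both shapes in time makes $\varepsilon$ arbitrarily small. No adiabatic approximation has been made.

The separate controls can now be synthesized from the two physical ones. For this we adapt the Fourier method of Pryor and Khaneja [9], devised for spins in an inhomogeneous radio-frequency field. In the space of the amplitudes $(P,Q,S)$ define the anti-Hermitian matrices

$$
J(\zeta)=\zeta^*|S\rangle\langle P|-\zeta|P\rangle\langle S|,\qquad
K(\zeta)=\zeta|Q\rangle\langle S|-\zeta^*|S\rangle\langle Q| .
$$

A very short pulse of the field 2 with $\int\Omega_2dt=\zeta$ acts on the family $j$ as $\exp[\kappa_jJ(\zeta)]$. A similar pulse of the field 4 acts as $\exp[\kappa'_jK(\zeta)]$. For $\zeta=1$ or $i$, and real $\varphi,\varphi'$, consider the four pairs of pulses

$$
W_j=\exp[\pm\kappa'_j\varphi'K(1)]\,\exp[\pm\tfrac12\kappa_j\varphi J(i\zeta)],
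$$

with independent signs. The right factor rotates $J(\zeta)$ through the angle $\pm\kappa_j\varphi$ about a perpendicular axis. The left factor turns $|S\rangle$ into $\cos(\kappa'_j\varphi')|S\rangle\pm\sin(\kappa'_j\varphi')|Q\rangle$. The sine terms cancel in the sum over the signs, and

$$
\frac14\sum_{\pm,\pm}W_jJ(\zeta)W_j^{-1}=\cos(\kappa_j\varphi)\cos(\kappa'_j\varphi')\,J(\zeta). \tag{21}
$$

For each choice of signs apply in turn $W^{-1}$, a weak pulse 2 of area $\tau c\zeta/4$ with $c$ real, and $W$. The net effect of the four sequences is

$$
1+\tau c\,\kappa_j\cos(\kappa_j\varphi)\cos(\kappa'_j\varphi')\,J(\zeta)+O(\tau^2).
$$

If the pairs $(|\kappa_j|,|\kappa'_j|)$ are different, the $M$ functions $\cos(\kappa_j\varphi)\cos(\kappa'_j\varphi')$ have disjoint Fourier spectra and are linearly independent. There are then $M$ points $(\varphi,\varphi')$ at which their values form an invertible matrix. By solving a linear system for the $M$ coefficients $c(z,t)$, we reproduce ${\rm Re}\,\Omega_{2j}$ (with $\zeta=1$) or ${\rm Im}\,\Omega_{2j}$ (with $\zeta=i$) for all $j$ at once. Exchanging the two fields does the same for $\Omega_{4j}$. A burst of a fixed number of pulses thus acts as

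$$
1+\tau\left[J(\Omega_{2j})+K(\Omega_{4j})\right]+O(\tau^2), \tag{22}
$$

uniformly in $z$ and $t$. Only the weak pulses depend on position.

Apply such a burst, of duration $\tau^2$, in every time step $\tau$. After $E$ and $F$ are eliminated by Eqs. (2), the desired evolution has the form

$$
\dot\Psi=[\mathcal A+\mathcal B(t)]\Psi+\text{source}
$$

in $L^2(0,1)^{3M}$. Here $\mathcal A$ is bounded and dissipative, and $\mathcal B$, the bracket in (22), is anti-Hermitian and norm continuous. The pulses act unitarily, so by Duhamel's formula the action of $\mathcal A$ and of the source during one burst is $O(\tau^2)$. One step of the pulsed evolution therefore differs from the desired one by $o(\tau)$, uniformly in $t$. Both propagators are contractions, so after $T/\tau$ steps the accumulated error is $o(1)$.

During the bursts, whose total duration is $O(\tau)$, $\Psi$ remains bounded. Since $F_{\rm out}(t)$ is a bounded functional of $\Psi(t)$, it converges in $L^2(0,T)$ as $\tau\to0$. Together with (20), this proves that $\eta_b$ and $\eta_f$ are the exact suprema of the efficiency for the physical fields.

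The shape $e_3$ was arbitrary, so the stored light can be divided into any number of pulses of frequency $\omega_3$, with prescribed relative heights and delays, at no cost in efficiency. The two-color splitting of Ref. [3] is also covered. Suppose that a fraction $q$ of the output is to have the frequency $\omega_3$, and the rest, in a separate pulse traveling in the same direction, the frequency $\omega_1$. Calculate the optimal profile with $\beta_j$ replaced by $\tilde\beta_j$, where

$$
\frac1{\tilde\beta_j}=\frac{q}{\beta_j}+\frac{1-q}{\alpha_j} .
$$

For the first pulse replace $(w,y_j)$ by $\sqrt q\,(w,\,y_j\sqrt{\tilde\beta_j/\beta_j})$, and for the second by $\sqrt{1-q}\,(w,\,y_j\sqrt{\tilde\beta_j/\alpha_j})$. Both sets obey the second of Eqs. (7) with the respective depths. The densities (11) which they remove add up to $n_j$, so the construction (18), (19) applies to each stage. The total efficiency approached is $\eta_b$ or $\eta_f$ evaluated with $\tilde\beta_j$. We do not claim that this value is optimal for two colors.

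The bursts are demanding, but the limit (3) can also be passed with controls that are uniform in $z$ and constant in each stage. The idea is to let a single family be Raman resonant. (A magnetic field has been used before to separate Zeeman coherences, in order to prolong storage [10].) Add the detuning terms $-i\Delta P_j$ and $-i\delta_jS_j$ to Eqs. (1). Send in $E(0,t)=\sqrt{2s}\exp(st)$ for $t<0$, with $\Omega_4=0$, and switch $\Omega_2$ off at $t=0$. All the amplitudes are proportional to $\exp(st)$, and

$$
P_j=\chi_j\sqrt{\frac{\alpha_j}{\gamma_a}}\,E,\qquad
\frac1{\chi_j}=1+\frac{s+i\Delta}{\gamma_a}+Z_j,\qquad
Z_j=\frac{\kappa_j^2|\Omega_2|^2}{\gamma_a(s+i\delta_j)} .
$$

Up to a constant phase, the stored coherence is $S_j=\sqrt{2\alpha_j{\rm Re}Z_j}\,\chi_j\exp(-\mu z)$, where $\mu=\sum_j\alpha_j\chi_j$.

When $P_j$ has decayed, read backward with a constant $\Omega_4$. Define $Z'_j,\chi'_j,\mu'$ in the same way for the second $\Lambda$ system. The Laplace transform of Eqs. (1) and (2) at the point $s$ gives, up to a constant phase in each term,

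$$
-\partial_z\hat F=-\mu'\hat F+\sum_j\sqrt{\beta_j{\rm Re}Z'_j/s}\;\chi'_jS_j,\qquad \hat F(1)=0 .
$$

The projection of the output on the mode $\sqrt{2s}\exp(-st)$ is $\sqrt{2s}\,\hat F(0)$. Hence, with some phases $\phi_j$,

$$
\eta\ge\left|\,2\,\frac{1-e^{-\mu-\mu'}}{\mu+\mu'}\sum_je^{i\phi_j}\sqrt{\alpha_j\beta_j\,{\rm Re}Z_j\,{\rm Re}Z'_j}\;\chi_j\chi'_j\right|^2 . \tag{23}
$$

Select a family $k$ and a number $0<\mu_0<\min(\alpha_k,\beta_k)$. Any $Z_k$ with a positive real part can be produced by choosing $\Omega_2$ and $\delta_k$, so for small $s$ we may arrange that $\chi_k=\mu_0/\alpha_k$. A magnetic field makes $\delta_j=r_j\delta_k$, and we choose it so that $r_j\ne0$ and $r_j\ne\kappa_j^2/\kappa_k^2$ for $j\ne k$. The accompanying shifts of the optical lines are of order $s\Delta/\gamma_a$ and vanish with $s$. For large $\Delta$,

$$
Z_j=-\frac{i\Delta}{\gamma_a}\,\frac{\kappa_j^2}{\kappa_k^2r_j}+O(1),
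$$

so that ${\rm Re}Z_j=O(1)$ and $\chi_j=O(1/\Delta)$ for $j\neq k$. Do the same in the reading stage, with $\chi'_k=\mu_0/\beta_k$. As $s\to0$ and then $\Delta\to\infty$, only the family $k$ remains, and the right side of (23) tends to

$$
\left(1-\frac{\mu_0}{\alpha_k}\right)\left(1-\frac{\mu_0}{\beta_k}\right)\left(1-e^{-2\mu_0}\right)^2 . \tag{24}
$$

For $h_k>1/4$, the choice $\mu_0=\frac12\ln4h_k$ makes this at least $1-(1+\ln4h_k)/2h_k$, which tends to unity with the optical depth.

As an illustration, take the angular coefficients of the cesium scheme of Refs. [7,8]. The states $|b_m\rangle$, $m=-3,\dots,3$, are the equally populated sublevels of $F=3$, and the $|c_m\rangle$ belong to $F=4$. Light is written with $\sigma^+$ and read with $\sigma^-$ polarization through levels $F'=4$. We take these levels on the two different D lines, so that the frequency changes and the families are closed. Assuming equal total depths $D$,

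$$
\alpha_m=\beta_{-m}=\frac{D\,(4+m)(5+m)}{168},\qquad
\kappa_m^2\propto(4-m)(5+m),\qquad \kappa_m'^2\propto(4+m)(5-m).
$$

Neither control alone distinguishes all the families, but the seven pairs $(|\kappa_m|,|\kappa'_m|)$ are different. Equation (3) gives $\xi=(245/481)^2\approx0.26$ at every depth, whereas $H\approx0.247D$. At the optical depth $2D=200$, Eq. (24) with $k=0$ and $\mu_0=1.5$ gives about $0.69$, and Eq. (5) gives $0.923<\eta_b<0.926$.

These results have a simple interpretation. Equation (5) is the rule for combining conductances: within a family the writing and reading transitions are connected in series, and different families are connected in parallel. On the optimal backward profile,

$$
n_j=\frac{\alpha_j\beta_j(1-R^4)\,u^2}{2(\beta_j+\alpha_jR^2)} .
$$

In a thick medium, where $R$ is close to 1 except near the far end, the excitations are therefore shared among the families in proportion to $h_j$. In general this is the distribution of neither dark polariton, which is why following a dark state cannot be optimal. The same rule tells which optical pumping is useful. In the above example, pumping into $m=0$ raises $H$ to $0.417D$, but pumping into the stretched state $m=3$ lowers it to $0.080D$.

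The bounds (4) and (16) apply to any driving of a weak signal which leaves the populated states untouched. Approaching them requires long signals, a long-lived lower coherence, and strong short control pulses with a prescribed profile along the sample. The finite transit time and the neighboring hyperfine levels, both ignored here, will limit such pulses in practice. The optimum at a bounded control power, which Eq. (23) bounds from below, remains to be found.
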